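# Completely reducible and multiplicity free tensor products of simple modules in all types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber and Mancini showed that a tensor product $L(\lambda)\otimes L(\mu)$ of simple modules for a simple algebraic group in characteristic $p$ is completely reducible if one weight is "reflection small" with respect to the other. They classified the completely reducible and the multiplicity free products for $\mathrm{SL}_3$ and $\mathrm{Sp}_4$. We prove the converse of their criterion, and obtain both classifications, for every simple group, provided that one of the two restricted weights is generic. The other weight is arbitrary. We also prove a sharp necessary condition for complete reducibility that requires no genericity.

## 1. Introduction

Let $G$ be a simply connected simple algebraic group over an algebraically closed field $k$ of characteristic $p>0$. Let $\Phi$ be its root system, $W$ its Weyl group, $h$ its Coxeter number and $\theta$ its highest root. Write $X^+$ and $X_1$ for the sets of dominant and $p$-restricted weights. Alcoves refer to the dot action of the affine Weyl group $W_p$. The fundamental alcove is $C_0$, and $\widehat C$ is the upper closure of an alcove $C$.

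Let $\xi,\eta\in X^+$ with $\xi\in\widehat C$. Following [GM], $\eta$ is *reflection small* with respect to $\xi$ if no weight $\xi+w\eta$ ($w\in W$) lies strictly above an upper wall of $C$.

### Known results

Gruber [G1] reduced the question of when $L(\lambda)\otimes L(\mu)$ is completely reducible to the case $\lambda,\mu\in X_1$. The same reduction holds for multiplicity freeness, which means that all composition multiplicities are at most one [GM, §3.1]. The best results I know are those of Gruber and Mancini [GM]:

* In every type, reflection smallness is sufficient for complete reducibility.
* For $\mathrm{SL}_3$ and $\mathrm{Sp}_4$, both properties are completely classified. The completely reducible products are the reflection small ones and a few exceptional families.

In higher rank, special cases are known. These include tensoring with the natural module of $\mathrm{GL}_n$ [BK], and multiplicity freeness for $\mathrm{SL}_n$ with $p=2$ [M].

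### New results

For a weight $\nu$ and $\beta\in\Phi^+$, let $m_\beta(\nu)\in\{1,\dots,p\}$ be the residue of $\langle\nu+\rho,\beta^\vee\rangle$ modulo $p$. Let $c$ be the largest coefficient of a simple root in $\theta$, and put
$$d=6c^2h .$$
Thus $d=6h$ in type $A$, and $d=24h$ in types $B$, $C$, $D$. Call $\lambda\in X_1$ **generic** if $m_\beta(\lambda)>d$ for all $\beta\in\Phi^+$. This only keeps $\lambda$ away from the lower walls of its alcove, so a generic weight may be $p$-singular.

**Theorem 1.** *Let $\lambda,\mu\in X_1$ with $\lambda$ generic. Then $L(\lambda)\otimes L(\mu)$ is completely reducible if and only if one of $\lambda,\mu$ is reflection small with respect to the other. In that case $\mu$ is $p$-regular, and one of the following holds:*

* *(a) $\mu\in C_0$, and $\mu$ is reflection small with respect to $\lambda$;*
* *(b) $\mu\notin C_0$, $\lambda\in\widehat C_0$, and $\lambda$ is reflection small with respect to $\mu$.*

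**Theorem 2.** *Let $\lambda,\mu\in X_1$ with $\lambda$ generic. Then $L(\lambda)\otimes L(\mu)$ is multiplicity free if and only if one of $\lambda,\mu$ is reflection small with respect to the other and all weight spaces of $L(\mu)$ have dimension at most one.*

The simple modules with this last property are classified in [Se, 6.1] and [ZS], so Theorem 2 is explicit.

**Theorem 3.** *Let $p$ be odd, with $p\neq3$ in type $G_2$. Let $\lambda,\mu\in X_1$ be arbitrary. If $L(\lambda)\otimes L(\mu)$ is completely reducible, then*
$$\min\{\langle\lambda,\theta^\vee\rangle,\ \langle\mu,\theta^\vee\rangle\}\le \frac{p-1}{2}.$$

If $G$ has rank $n$, at most $d|\Phi^+|p^{n-1}$ restricted weights are non-generic. So Theorems 1 and 2 settle both classification problems for all but a proportion $(d|\Phi^+|/p)^2$ of the pairs of restricted weights. The exceptional families in [GM] show that some genericity is needed. The constant $d$ is not optimized, and I do not classify the pairs in which both weights are non-generic. In particular, Theorems 1 and 2 say nothing when $p\le d$.

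Theorem 3 applies to those pairs too. For simply laced $G$ and odd $p\ge 2h-3$, it forces one of the two weights into $\widehat C_0$. For $E_8$ and $p=3$, it shows that no product of two nontrivial restricted simple modules is completely reducible.

The bound in Theorem 3 is attained for every $\mathrm{SL}_n$ by $S^{(p-1)/2}V\otimes S^{(p-1)/2}V$, a polynomial module of degree less than $p$. The exception in type $G_2$ is necessary, because $L(2\varpi_1)\otimes L(2\varpi_2)$ is simple when $p=3$.

## 2. Notation and quoted results

We use the standard theory in [J], including linkage, translation functors, Weyl filtrations and tilting modules. The Weyl and induced modules are $\Delta(\nu)$ and $\nabla(\nu)$. Let $B=TU$ be the Borel subgroup of the positive roots. Let $\mathfrak g=\operatorname{Lie}G$, with Chevalley root vectors $e_\beta,f_\beta$. We write $v_\nu$ for a highest weight vector of $L(\nu)$. For a module $Y$, let $\operatorname{Prim}(Y)$ be the set of weights of $Y^U$.

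An *affine root* is a function $a(x)=\langle x+\rho,\beta^\vee\rangle-np$ with $\beta\in\Phi$ and $n\in\mathbb Z$. Its linear part is $\bar a=\beta^\vee$.

Let $C$ be an alcove. We identify its walls with the corresponding reflections $s$, and let $a_s$ be the affine root that vanishes on the wall $s$ and is positive on $C$. The $a_s$ form a base of the affine root system: every affine root positive on $C$ is a nonnegative integer combination of them. We have $\bar a_s=\pm\beta_s^\vee$ with $\beta_s\in\Phi^+$. The wall is *lower* if the sign is $+$, and *upper* otherwise. Then
$$\widehat C=\{x: a_s(x)>0\text{ for lower }s,\quad a_s(x)\ge0\text{ for upper }s\}.$$
The lower walls generate a finite reflection group $W_C$.

Put $\ell_s(\eta)=\max_{w\in W}\langle w\eta,\beta_s^\vee\rangle$. This function is additive on $X^+$, and $\ell_s(\varpi_i)\le c$ for each fundamental weight. For $\xi\in\widehat C$, the weight $\eta$ is reflection small with respect to $\xi$ exactly when
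$$\ell_s(\eta)\le a_s(\xi)\quad\text{for all upper walls } s \text{ of } C.$$

We use the following results.

**(F1)** (Curtis; see [J, II.3].) For $\mu\in X_1$, the module $L(\mu)$ is simple over $\mathfrak g$. The only vectors killed by all $e_\beta$ are the multiples of $v_\mu$.

**(F2)** [GM, Theorem 2.14]. Let $\eta$ be reflection small with respect to $\xi\in\widehat C$. Then $L(\xi)\otimes L(\eta)$ is a direct sum of modules $L(\nu)$ with $\nu\in\widehat C$. For $\nu\in\widehat C$, the multiplicity is
$$\sum_{u\in W_C}\det(u)\dim L(\eta)_{u\cdot\nu-\xi}.$$

**(F3)** [G2, Lemma 3.3 and Theorem B]. Let $p\ge h$. There is a class of *singular* modules, closed under direct summands and under tensoring with arbitrary modules. It contains every indecomposable tilting module with highest weight outside $C_0$. It contains $L(\nu)$ if and only if $\nu$ is $p$-singular. Moreover, suppose that $\eta\in\widehat C_0$ and that $L(\nu)$, with $\nu$ $p$-regular, is a direct summand of $L(\xi)\otimes L(\eta)$. Then $\xi$ and $\nu$ lie in the same alcove. (For this consequence, see the proof of [GM, Lemma 3.11].)

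## 3. Five lemmas

**Lemma 1.** *Let $\xi\in X^+$ and $\mu\in X_1$. If $\nu\in\operatorname{Prim}(L(\xi)\otimes L(\mu))$ and $\nu\ne\xi+\mu$, then $\nu+\beta\in\operatorname{Prim}(L(\xi)\otimes L(\mu))$ for some $\beta\in\Phi^+$.*

*Proof.* Let $m\neq0$ be $U$-fixed of weight $\nu$. If all $1\otimes e_\beta$ kill $m$, then $m\in L(\xi)\otimes v_\mu$ by (F1), and this forces $\nu=\xi+\mu$. So we may choose $\beta$ of maximal height with $(1\otimes e_\beta)m\ne0$. For $u\in U$, the difference $\operatorname{Ad}(u)e_\beta-e_\beta$ is a combination of root vectors of greater height. Hence
$$u(1\otimes e_\beta)m=(1\otimes\operatorname{Ad}(u)e_\beta)m=(1\otimes e_\beta)m.\qquad\square$$

The next lemma is a modular version of the familiar monotonicity of tensor product multiplicities.

**Lemma 2.** *Let $\xi,\gamma\in X^+$, with $\xi\in C$ and $\xi+\gamma\in\widehat C$ for some alcove $C$. Let $V$ be a $G$-module and $\nu\in\operatorname{Prim}(L(\xi)\otimes V)$. Then $L(\xi+\gamma)\otimes V$ has a $B$-submodule isomorphic to $\nabla(\gamma)\otimes k_\nu$. In particular, $\nu+\gamma\in\operatorname{Prim}(L(\xi+\gamma)\otimes V)$.*

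*Proof.* Regard the induced modules as subspaces of $k[G]$, and consider the multiplication map $\nabla(\gamma)\otimes L(\xi)\to\nabla(\xi+\gamma)$. It factors through the component of its source in the linkage class of $\xi+\gamma$. That component is the translate of $L(\xi)$, which is $L(\xi+\gamma)$ by [J, II.7.6 and II.7.15]. So $\nabla(\gamma)L(\xi)=L(\xi+\gamma)$.

Let $m\in L(\xi)\otimes V\subset k[G]\otimes V$ be a nonzero $U$-fixed vector of weight $\nu$. Then $f\mapsto fm$ is a $B$-homomorphism $\nabla(\gamma)\otimes k_\nu\to L(\xi+\gamma)\otimes V$. It is injective because $k[G]$ is a domain. $\square$

Let $P$ be Kostant's partition function. For $\zeta=\sum\zeta_i\alpha_i\ge0$ in the root lattice, put $\|\zeta\|=\max_i\zeta_i$. Call a $B$-module $Y$ **$n$-full of weight $\nu$** if $Y^U\cong k_\nu$ and $\dim Y_{\nu-\zeta}=P(\zeta)$ whenever $\|\zeta\|\le n$.

**Lemma 3.**

1. *$\nabla(n\rho)$ is $n$-full.*
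2. *If $\nu\in X^+$ and $m_\beta(\nu)>n$ for all $\beta\in\Phi^+$, then $L(\nu)$ is $n$-full.*
3. *Let $cn<p$. If a completely reducible $G$-module has a $B$-submodule that is $cn$-full of weight $\nu$, then $m_\beta(\nu)>n$ for all $\beta\in\Phi^+$.*

*Proof.* (1) follows from Kostant's multiplicity formula, since $\|n\rho-w\cdot n\rho\|>n$ for $w\ne1$.

(2) By strong linkage, $\operatorname{ch}L(\nu)$ is the Verma character of highest weight $\nu$ plus a combination of Verma characters of highest weights $\nu'\uparrow\nu$, $\nu'\neq\nu$. Each such $\nu'$ satisfies $\nu'\le\nu-m_\beta(\nu)\beta$ for some $\beta$. So $\|\nu-\nu'\|>n$.

(3) Let $Y$ be the submodule. Some projection onto a simple summand is nonzero on the socle $Y^U$. That summand is $L(\nu)$, and the projection is injective on $Y$. Since $\dim L(\nu)_{\nu-\zeta}\le P(\zeta)$ always holds, $L(\nu)$ is $cn$-full.

Suppose $m=m_\beta(\nu)\le n$, and put $\zeta=m\beta$. Then $\|\zeta\|\le cn<p$. Every PBW monomial of weight $-\zeta$ in the negative root vectors therefore has exponents less than $p$. Applying these $P(\zeta)$ monomials to $v_\nu$ gives a spanning set of $L(\nu)_{\nu-\zeta}$, hence a basis by fullness. Its Gram determinant for the contravariant form is thus nonzero in $k$.

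This determinant is the reduction of the Shapovalov determinant, a polynomial over $\mathbb Z$ in the variables $\langle\nu,\alpha_i^\vee\rangle$. By [Sh], that polynomial is a rational multiple of
$$\prod_{\alpha\in\Phi^+}\prod_{j\ge1}\bigl(\langle\nu+\rho,\alpha^\vee\rangle-j\bigr)^{P(\zeta-j\alpha)}.$$
The factor $\langle\nu+\rho,\beta^\vee\rangle-m$ is a primitive polynomial, so it divides the determinant over $\mathbb Z$ by Gauss's lemma. Its value is divisible by $p$, a contradiction. $\square$

**Lemma 4.** *Let $\eta\in X_1$ and $1\le t\le\min\{p-1,\langle\eta,\theta^\vee\rangle\}$. Then $e_\theta^t$ and $f_\theta^t$ are nonzero on $L(\eta)$.*

*Proof.* Put $e=e_\theta$, and write the action of the root subgroup as $x_\theta(r)=\sum_n r^ne^{(n)}$. Since $\theta$ is long, for each $y\in\mathfrak g$ there is $\sigma\in k$ with
$$\operatorname{Ad}(x_\theta(r))y=y+r[e,y]+r^2\sigma e.$$
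Comparing coefficients in $x_\theta(r)y=(\operatorname{Ad}(x_\theta(r))y)\,x_\theta(r)$ gives
$$e^{(n)}y-ye^{(n)}=\bigl([e,y]+(n-1)\sigma\bigr)e^{(n-1)}.$$
If $e^{(n-1)}=0$ on $L(\eta)$, then the nilpotent operator $e^{(n)}$ commutes with $\mathfrak g$, so it vanishes by (F1). But $e^{(n)}\ne0$ for $n=\langle\eta,\theta^\vee\rangle$. Hence $e^t=t!\,e^{(t)}\neq0$. The claim for $f_\theta$ follows by conjugation. $\square$

The last lemma produces a component of Parthasarathy–Ranga Rao–Varadarajan type.

**Lemma 5.** *Let $s$ be an upper wall of an alcove $C$. There is $w_s\in W$ such that $w_s^{-1}\beta_s$ is dominant and $\bar a_{s'}\circ w_s$ is a positive coroot for every wall $s'\ne s$. In particular, $\bar a_s(w_s\eta)=-\ell_s(\eta)$ for $\eta\in X^+$.*

*If $\eta$ is reflection small with respect to $\xi\in C\cap X^+$, then $L(\xi+w_s\eta)$ is a direct summand of $L(\xi)\otimes L(\eta)$.*

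*Proof.* The $\bar a_{s'}$ with $s'\ne s$ are linearly independent and satisfy $\bar a_{s'}(\beta_s)\ge0$. Choose a $W$-regular vector $y$ on which they are all positive. Take $w_s$ such that $w_s^{-1}(\beta_s+\varepsilon y)$ is strictly dominant for all small $\varepsilon>0$. It has the stated properties.

Put $\nu=\xi+w_s\eta$. Then $a_{s'}(\nu)\ge a_{s'}(\xi)>0$ for $s'\ne s$, and $a_s(\nu)\ge0$. So $\nu\in\widehat C$, and $\nu$ and $\xi$ lie in the same open chamber of $W_C$. For $1\ne u\in W_C$, it follows that $|u\cdot\nu-\xi|>|\nu-\xi|=|\eta|$ in the Euclidean norm. Thus $u\cdot\nu-\xi$ is not a weight of $L(\eta)$, and the multiplicity in (F2) is $1$. $\square$

## 4. Proof of Theorem 1

Sufficiency is (F2). Suppose that $\lambda$ is generic and that $M=L(\lambda)\otimes L(\mu)$ is completely reducible. Genericity implies $p>d$. Put
$$\gamma=3c\rho,\qquad b=3ch,\qquad \lambda'=\lambda-\gamma,\qquad M'=L(\lambda')\otimes L(\mu).$$
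Then $d=2cb$, and
$$3c\le\langle\gamma,\beta^\vee\rangle<b\qquad(\beta\in\Phi^+).\tag{1}$$
So $\lambda'$ is dominant and lies in the alcove whose upper closure contains $\lambda$. Also $\theta,\gamma\in C_0$. In particular $\mathfrak g\cong L(\theta)$, and this module is tilting.

Let $A$ be the alcove with $\lambda+\mu\in\widehat A$. In this section, walls and the functions $a_s$ refer to $A$.

### Step 1. $\operatorname{Prim}(M')+\gamma\subset\widehat A$.

Let $\nu\in\operatorname{Prim}(M')$. By Lemmas 2 and 3(1), $M$ has a $B$-submodule that is $3c$-full of weight $\nu+\gamma$. By Lemma 3(3), $m_\beta(\nu+\gamma)>3$ for all $\beta$.

Suppose two weights differ by a root and both satisfy $m_\beta>3$ for all $\beta$. Then they lie in the same upper closure. Indeed, their values of $\langle\,\cdot+\rho,\beta^\vee\rangle$ differ by at most $3$. If one value were at most $np$ and the other greater, the second would have residue $1$, $2$ or $3$.

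By Lemma 1, every element of $\operatorname{Prim}(M')+\gamma$ is joined to $\lambda+\mu$ by root steps within this set. The claim follows.

### Step 2. The weight $\tau=\lambda'+\mu$ lies in $A$, and $L(\tau)$ is a submodule of $M'$.

By Lemma 3(2), the $B$-submodule $L(\lambda)\otimes v_\mu$ of $M$ is $d$-full of weight $\lambda+\mu$. Lemma 3(3) gives $m_\beta(\lambda+\mu)>2b$ for all $\beta$. By (1), $\tau\in A$, and $a_s(\tau)>b$ for every lower wall $s$.

The vector $v_{\lambda'}\otimes v_\mu$ generates a quotient of $\Delta(\tau)$. Choose a simple submodule $L(\nu)$ of this quotient. Then $\nu=u\cdot\tau$ with $u\in W_p$, and we must show $u=1$. Step 1 and (1) give:

* $a_s(\nu)>0$ for every upper wall $s$;
* $a(\nu)>-b$ for every affine root $a$ positive on $A$.

Suppose $u\ne1$, and write $u=s_1\cdots s_r$ as a reduced word in the walls of $A$. Then $a_{s_1}(\nu)<0$, so $s_1$ is lower. Let $i$ be the largest index with $s_i$ lower. The affine root $a=a_{s_i}\circ(s_1\cdots s_{i-1})^{-1}$ is positive on $A$, and
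$$a(\nu)=-a_{s_i}(s_{i+1}\cdots s_r\cdot\tau).$$
The affine root $a_{s_i}\circ(s_{i+1}\cdots s_r)$ has coefficient $1$ on $a_{s_i}$, because $s_i$ does not occur among $s_{i+1},\dots,s_r$. Its other coefficients are therefore nonnegative. Hence $a(\nu)\le-a_{s_i}(\tau)<-b$, a contradiction.

### Step 3. $M'$ is a direct sum of modules $L(\nu)$ with $\nu\in A$.

Let $N$ be the sum of all simple submodules of $M'$ with highest weight in $A$. By Step 2, $N\neq0$.

Let $L(\nu)$ be one of these submodules. Step 1 and (1) give $a_s(\nu)\ge3\ge\ell_s(\theta)$ for every upper wall $s$. By (F2), $\mathfrak g\otimes L(\nu)$ is a direct sum of simple modules with highest weights in $\widehat A$. So is its image under the $G$-homomorphism
$$\mathfrak g\otimes M'\to M',\qquad x\otimes m\mapsto(1\otimes x)m.$$
By Step 1 and (1), no element of $\operatorname{Prim}(M')$ lies on an upper wall of $A$. Hence this image is contained in $N$.

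Thus $N$ is stable under $1\otimes\mathfrak g$. By (F1) and Burnside's theorem, it is stable under $1\otimes\operatorname{End}_kL(\mu)$. So $N=N_1\otimes L(\mu)$ for a nonzero subspace $N_1\subset L(\lambda')$. As $N$ is $G$-stable, so is $N_1$, and $N=M'$.

### Step 4. One of $\lambda',\mu$ lies in $C_0$, and the other lies in $A$.

Suppose neither lies in $C_0$. Put $t=\lceil(p-h+1)/2\rceil$, and let $\alpha_0^\vee$ be the highest coroot. Both weights pair with $\alpha_0^\vee$ to at least $p-h+1$. In every type, $2\theta^\vee-\alpha_0^\vee$ is a nonnegative combination of simple coroots. So both weights pair with $\theta^\vee$ to at least $t$.

The tilting module $\mathfrak g^{\otimes t}$ has an indecomposable summand $Y$ of highest weight $t\theta$, and $Y$ contains $e_\theta^{\otimes t}$ and $f_\theta^{\otimes t}$. Since
$$\langle t\theta+\rho,\alpha_0^\vee\rangle\ge2t+h-1\ge p,$$
the module $Y$ is singular. It is also self-dual. So there is a $G$-invariant $\omega\in Y\otimes Y$ whose component of $T\times T$-weight $(t\theta,-t\theta)$ is $e_\theta^{\otimes t}\otimes f_\theta^{\otimes t}$.

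The action of $\mathfrak g$ gives $G$-homomorphisms from $\mathfrak g^{\otimes t}$ to $\operatorname{End}_kL(\lambda')$ and to $\operatorname{End}_kL(\mu)$. Let $F\in\operatorname{End}_G(M')$ be the resulting image of $\omega$. Its component of weight $(t\theta,-t\theta)$ is $e_\theta^t\otimes f_\theta^t$, so $F\ne0$ by Lemma 4.

Now $F$ factors as $M'\to Y\otimes Y\otimes M'\to M'$, where the first map is $m\mapsto\omega\otimes m$. By Step 3, some $L(\nu)$ with $\nu\in A$ is therefore a direct summand of the singular module $Y\otimes Y\otimes M'$. This contradicts (F3).

So one of the weights lies in $C_0$. The other lies in $A$ by Step 3 and (F3). In particular, $\mu$ is $p$-regular. Put
$$(\xi,\eta)=\begin{cases}(\lambda',\mu)&\text{if }\mu\in C_0,\\(\mu,\lambda')&\text{otherwise.}\end{cases}$$
Then $\xi\in A$ and $\eta\in C_0$.

### Step 5. $\ell_s(\eta)\le a_s(\xi+\gamma)$ for every upper wall $s$.

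We prove these inequalities for all $\eta'\in X^+$ with $\eta-\eta'\in X^+$, by induction on the sum of the coordinates of $\eta'$.

First, $\eta'$ is reflection small with respect to $\xi$. This is clear if $\eta'=0$. Otherwise, choose $i$ with $\eta'-\varpi_i$ dominant. Induction and (1) give
$$\ell_s(\eta')\le a_s(\xi+\gamma)+c\le a_s(\xi)$$
for every upper wall $s$.

By Lemma 5, $\xi+w_s\eta'\in\operatorname{Prim}(L(\xi)\otimes L(\eta'))$. Since $\eta',\eta\in C_0$, Lemma 2 gives $\xi+w_s\eta'+(\eta-\eta')\in\operatorname{Prim}(M')$. By Step 1,
$$0\le a_s\bigl(\xi+w_s\eta'+(\eta-\eta')+\gamma\bigr)\le a_s(\xi+\gamma)-\ell_s(\eta').$$
This completes the induction.

If $\mu\in C_0$, then $\xi+\gamma=\lambda\in\widehat A$, and Step 5 is conclusion (a).

### Step 6. The case $\mu\notin C_0$.

Now $\mu\in A$, $\lambda'\in C_0$ and $\lambda\in\widehat C_0$. The rank is at least two, since in rank one every regular restricted weight lies in $C_0$. By Step 5, $\lambda'$ is reflection small with respect to $\mu$.

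Suppose $\ell_s(\lambda)>a_s(\mu)$ for some upper wall $s$. Put
$$\nu'=\mu+w_s\lambda',\qquad \nu=\mu+w_s\lambda=\nu'+w_s\gamma.$$
By Lemma 5 and Step 3, $L(\nu')$ is a summand of $M'$ and $\nu'\in A$. Hence $-b<a_s(\nu)<0$.

Let $s'\ne s$ be another wall. Every coordinate of $\lambda$ is at least $d$, so the choice of $w_s$ gives $a_{s'}(\nu)>d$. In rank at least two, the coroots $\bar a_{s'}$ and $\beta_s^\vee$ are not proportional, so $0\le\bar a_{s'}(\beta_s)\le c$. Therefore
$$a_{s'}(s\cdot\nu)=a_{s'}(\nu)+\bar a_{s'}(\beta_s)\,a_s(\nu)>d-cb\ge b.$$
In particular, $\nu$ lies in the dominant alcove $s\cdot A$.

Let $E=L(\gamma)=\Delta(\gamma)$, which is self-dual. Each weight $\epsilon$ of $E$ satisfies $|\langle\epsilon,\beta^\vee\rangle|<b$ for all roots $\beta$. So every $a_{s'}$ with $s'\neq s$ is positive on both $\nu+\epsilon$ and $s\cdot(\nu+\epsilon)$. Hence $\nu+\epsilon\in\overline A\cup s\cdot\overline A$.

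The module $\Delta(\nu)\otimes E$ has a Weyl filtration. Its character is $\sum_\epsilon\dim E_\epsilon\,\chi(\nu+\epsilon)$, where $\chi$ is the Weyl character, and each term has $\nu+\epsilon$ dominant or is zero. So its component in the linkage class of $\nu'$ has one factor $\Delta(\nu')$, and all other factors are $\Delta(s\cdot\nu')$. Since $\nu'<s\cdot\nu'$, this component maps onto $\Delta(\nu')$. Thus
$$\operatorname{Hom}_G(\Delta(\nu),L(\nu')\otimes E)\cong\operatorname{Hom}_G(\Delta(\nu)\otimes E,L(\nu'))\ne0,$$
and $\nu\in\operatorname{Prim}(M'\otimes E)$.

The module $M'\otimes E$ is filtered by modules $L(\mu)\otimes L(\lambda_1)$ with $\lambda_1\le\lambda$. So $\nu\in\operatorname{Prim}(L(\mu)\otimes L(\lambda_1))$ for one of them. Embedding $L(\mu)$ in $\nabla(\mu)$ and using Frobenius reciprocity shows that $\nu-\mu=w_s\lambda$ is a weight of $L(\lambda_1)$. This forces $\lambda_1=\lambda$.

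Hence $L(\nu)$ is a direct summand of the completely reducible module $M$. But $\nu\in s\cdot A$, $\mu\in A$ and $\lambda\in\widehat C_0$, which contradicts (F3). So (b) holds, and Theorem 1 is proved. $\blacksquare$

## 5. Proof of Theorem 2

Call a module *thin* if all its weight spaces have dimension at most one. Put $M=L(\lambda)\otimes L(\mu)$. We use two known facts:

* If $M$ is multiplicity free, it is completely reducible [G1, Lemma 4.12].
* If $M$ is completely reducible and $L(\mu)$ is thin, then $M$ is multiplicity free [GM, Corollary 3.13].

In view of Theorem 1, it remains to show that $L(\mu)$ is thin whenever $\lambda$ is generic and $M$ is multiplicity free. We treat the two cases of Theorem 1 separately.

### Case (a)

The $B$-module $L(\lambda)$ embeds in its injective hull $I=k[U]\otimes k_\lambda$. By Lemma 3(2), the two agree in all weights $\lambda-\zeta$ with $\|\zeta\|\le d$. The tensor identity gives $(I\otimes L(\mu))^U\cong k_\lambda\otimes L(\mu)$ as $T$-modules. Therefore
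$$\dim L(\mu)_{\mu-\zeta}=\dim (M^U)_{\lambda+\mu-\zeta}\le1\qquad(\|\zeta\|\le d).\tag{2}$$

Here $L(\mu)=\nabla(\mu)$ has the characteristic zero character. By Howe's classification [H, Theorem 4.6.3], if $\kappa$ is nonzero and not fundamental, then $\nabla(\kappa)$ is thin exactly when $\Phi=A_n$ and $\kappa$ is a multiple of $\varpi_1$ or $\varpi_n$.

Suppose $\nabla(\mu)$ is not thin. Then there is a sum $\mu_0$ of at most two fundamental weights such that $\mu-\mu_0$ is dominant and $\nabla(\mu_0)$ is not thin. Choose a dominant weight $\mu_0-\zeta$ of multiplicity at least two in $\nabla(\mu_0)$. The entries of the inverse Cartan matrix are at most $h$, so $\|\zeta\|\le2h\le d$. Multiplication by a highest weight vector of $\nabla(\mu-\mu_0)$ embeds $\nabla(\mu_0)_{\mu_0-\zeta}$ in $\nabla(\mu)_{\mu-\zeta}$. This contradicts (2).

### Case (b)

Now $\mu$ lies in an alcove $C\ne C_0$, and the rank is at least two. The roots $\beta_s$ of the lower walls of $C$ form a base of a root subsystem $\Psi$, with $\Psi^+=\Psi\cap\Phi^+$. The dual system $\Psi^\vee$ is closed in $\Phi^\vee$, since it comes from a proper subset of an affine base.

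We have $\Psi\ne\Phi$. Otherwise the $\beta_s$ would be the simple roots, and since $\mu$ is restricted we would have $C=C_0$. Put $R=\Phi^+\setminus\Psi$.

Let $\kappa$ be the dominant weight of $\Psi$ with $\langle\kappa,\beta_s^\vee\rangle=a_s(\mu)-1=m_{\beta_s}(\mu)-1$. Let $\chi_\Psi(\kappa)$ be its Weyl character. Weyl's formula for $\Psi$ gives
$$\Theta:=\frac{\sum_{u\in W_C}\det(u)\,e^{u\cdot\mu-\mu}}{\prod_{\beta\in\Phi^+}(1-e^{-\beta})}
=\frac{e^{-\kappa}\chi_\Psi(\kappa)}{\prod_{\beta\in R}(1-e^{-\beta})}.$$
The numerator on the right has nonnegative coefficients. It contains $e^{-j\alpha}$ whenever $\alpha\in\Psi^+$ and $0\le j\le\langle\kappa,\alpha^\vee\rangle$.

**Claim.** *If $\zeta$ is a sum of at most eight positive roots, the coefficient of $e^{-\zeta}$ in $\Theta$ is at most one.*

Put $\nu=\lambda+\mu-\zeta$. For lower walls,
$$a_s(\nu)>d-8\max\{2,c\}>0.$$
Since $\|\zeta\|\le8c\le d$, Lemma 3(2) shows that $\lambda-\zeta$ is a weight of $L(\lambda)$. Reflection smallness then gives $a_s(\nu)\ge0$ for upper walls. So $\nu\in\widehat C$. By (F2), the $W$-invariance of weight multiplicities, and Lemma 3(2),
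$$[M:L(\nu)]=\sum_{u\in W_C}\det(u)\dim L(\lambda)_{\nu-u\cdot\mu}
=\sum_{u\in W_C}\det(u)\,P\bigl(\zeta-(\mu-u\cdot\mu)\bigr).$$
Here we used $u\cdot\mu\le\mu$. The last sum is the coefficient in question, which proves the claim.

**Determining $\Psi$.** Let $\Phi'\subset\Phi$ be a subsystem of type $A_2$, $A_3$, $B_2$, $B_3$, $D_4$ or $G_2$. Determinants of roots of $\Phi'$, taken in a base of $\Phi'$, have absolute value at most $2$, or at most $3$ for $G_2$. By Cramer's rule, a minimal linear dependence in $R\cap\Phi'$ would give two different expressions of some $\zeta$ as a sum of at most eight elements of $R$. The claim forbids this. Hence
$$|\Psi^+\cap\Phi'|\ge|\Phi^+\cap\Phi'|-\operatorname{rank}\Phi'.\tag{3}$$
This has the following consequences.

* Proper subsystems of $G_2$ and $D_4$ have at most $3$ and $6$ positive roots, respectively. So $\Psi$ contains every subsystem of these two types. This excludes $\Phi=G_2$, $D_n$ and $E_n$.
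* In a subsystem $B_2$, at least two positive roots belong to $\Psi$. Since $\Psi^\vee$ is closed, $\Psi$ contains the short roots of this $B_2$. So in types $B_n$, $C_n$ and $F_4$, it contains all short roots.
* A proper subsystem of $B_3$ containing all short roots has at most $5$ positive roots. So $\Psi$ contains every $B_3$. This excludes $\Phi=B_n$ with $n\ge3$, and $F_4$.
* In type $C_n$ with $n\geq2$, the short reflections permute the long roots transitively. So $\Psi$ consists exactly of the short roots.
* In type $A_{n-1}$, $\Psi$ corresponds to a set partition of $\{1,\dots,n\}$. Applying (3) to $A_2$ and $A_3$ shows that there are exactly two blocks, and that one is a singleton $\{j\}$.

**Type $A_{n-1}$.** Each $\alpha\in\Psi^+$, together with two elements of $R$, forms the set of positive roots of an $A_2$. If $\langle\kappa,\alpha^\vee\rangle>0$, the highest of these three roots violates the claim. So $\kappa=0$.

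Write $\mu=\sum\mu_i\varpi_i$. Then $\mu_i=0$ for $i\notin\{j-1,j\}$, and $\mu_{j-1}+\mu_j=p-1$ if $1<j<n$. Thus $\mu$ is the highest weight of a homogeneous component of $k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. That component is thin, and hence so is $L(\mu)$.

**Type $C_n$.** Here $R=\{2\varepsilon_1,\dots,2\varepsilon_n\}$, and $\Psi$ has base $\alpha_1,\dots,\alpha_{n-1},\varepsilon_{n-1}+\varepsilon_n$. The coordinates of $\kappa$ satisfy
$$\kappa_i=\mu_i\quad(i<n),\qquad \kappa_n\equiv\mu_{n-1}+2\mu_n+2\pmod p.$$
Apply the claim to $\varepsilon_1+\varepsilon_n=(\varepsilon_1-\varepsilon_n)+2\varepsilon_n$. It shows that $\kappa$ cannot be positive on both coroots $(\varepsilon_1\pm\varepsilon_n)^\vee$. Hence $\kappa_i=0$ for $i\le n-2$, and $\kappa_{n-1}\kappa_n=0$.

Applying the claim to $2\varepsilon_{n-1}=2\alpha_{n-1}+2\varepsilon_n$ and to $2(\varepsilon_{n-1}+\varepsilon_n)$ gives $\kappa_{n-1},\kappa_n\le1$. If $\kappa=0$, then $\mu_n=p-1$, contrary to the regularity of $\mu$. The two remaining possibilities give
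$$\mu=\tfrac{p-1}2\varpi_n\qquad\text{or}\qquad\mu=\varpi_{n-1}+\tfrac{p-3}2\varpi_n.$$
Both simple modules are thin by [ZS]. $\blacksquare$

## 6. Proof of Theorem 3

The idea is that $\Omega^p-\Omega$, where $\Omega$ is the Casimir element, acts on all $G$-modules as an element of degree only $p+1$. We then compute one extreme component of its coproduct.

**An invariant form.** Define a reductive group $\widetilde G$ with derived group $G$ as follows. In type $A_{n-1}$, take $\mathrm{GL}_n$. In type $E_6$, take the Levi subgroup of that type in the simply connected group $E_7$. Otherwise take $G$.

Put $e=e_\theta$, $f=f_\theta$ and $H=[e,f]$. The Lie algebra $\tilde{\mathfrak g}$ has a nondegenerate $\widetilde G$-invariant symmetric bilinear form, defined over $\mathbb F_p$, with $(e,f)=1$. For $\mathrm{GL}_n$, use the trace form. In types $B$, $C$, $D$, $E_7$, $E_8$, $F_4$, the normalized Killing form on the Chevalley lattice has discriminant a power of $2$ up to sign. In type $G_2$ it is a power of $3$ up to sign. For $E_6$, restrict the form of $E_7$ to the Levi subalgebra.

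Both simple modules extend to $\widetilde G$, and the centre of $\widetilde G$ acts on $M=L(\lambda)\otimes L(\mu)$ by scalars. So $M$ is completely reducible for $\widetilde G$. Let $\mathcal U$ be the enveloping algebra of $\tilde{\mathfrak g}$, with PBW filtration $\mathcal U_j$, and let $\Omega\in\mathcal U$ be the Casimir element. It acts on each simple $\widetilde G$-module by a scalar in $\mathbb F_p$. Hence
$$(\Omega^p-\Omega)M=0.\tag{4}$$

**Lowering the degree.** Put $t=(p+1)/2$. Let $\mathfrak m$ be the orthogonal complement of the nondegenerate subspace $\langle e,H,f\rangle$, and let $\{y_i\}$ be an orthonormal basis of $\mathfrak m$. Then
$$\Omega=\tfrac12(Q-1)+\Omega',\qquad Q=(H+1)^2+4fe,\qquad\Omega'=\sum_iy_i^2.$$
Since $\Omega$ is central, $Q$ and $\Omega'$ commute. So
$$\Omega^p-\Omega=\tfrac12(Q^p-Q)+(\Omega')^p-\Omega'.$$
In the enveloping algebra of $\mathfrak{sl}_2$ there is the classical identity (cf. [RS])
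$$4f^pe^p=\prod_{j=0}^{p-1}\bigl(Q-(H+1+2j)^2\bigr)=Q^p-2Q^t+Q-(H^p-H)^2.$$
As $M$ is a restricted $\tilde{\mathfrak g}$-module, $\frac12(Q^p-Q)$ acts on it as $Q^t-Q$.

By Jacobson's formula, $(\Omega')^p=\sum_iy_i^{2p}+\Lambda$, where $\Lambda$ is a linear combination of iterated commutators with $p$ entries from $\{y_i^2\}$. Each bracket lowers PBW degree by one, so $\Lambda\in\mathcal U_{p+1}$.

Let $J$ be the ideal of the symmetric algebra $S(\tilde{\mathfrak g})$ generated by $\mathfrak m$. By the Leibniz rule, $J^2$ is closed under the Poisson bracket. So the image of $\Lambda$ in $S^{p+1}(\tilde{\mathfrak g})$ lies in $J^2$. Finally, $y_i^{2p}$ acts on $M$ as $(y_i^{[p]})^2$.

By (4), the element
$$z=Q^t-Q+\Lambda+\sum_i(y_i^{[p]})^2-\Omega'\ \in\ \mathcal U_{2t}$$
annihilates $M$. Since $2t>2$, its image in $S^{2t}(\tilde{\mathfrak g})$ is congruent to $(H^2+4ef)^t$ modulo $J$.

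**The extreme component.** Extend $e,H,f$ by a basis of $T$-weight vectors of $\mathfrak m$, and expand $z$ in PBW monomials. The coefficient of $e^tf^t$ is $4^t$.

The coproduct of a PBW monomial of degree at most $2t$ is a sum of terms $u\otimes u'$, where $u$ and $u'$ are complementary submonomials. Every root $\beta\neq\theta$ has $\langle\beta,\theta^\vee\rangle\le1$. So a monomial of weight $t\theta$ has degree at least $t$, with equality only for $e^t$. The same holds for $-t\theta$ and $f^t$. It follows that the component of $T\times T$-weight $(t\theta,-t\theta)$ in the coproduct of $z$ is exactly
$$4^t\,e^t\otimes f^t.$$

The map $\mathcal U\otimes\mathcal U\to\operatorname{End}_kL(\lambda)\otimes\operatorname{End}_kL(\mu)$ is $T\times T$-equivariant and kills the coproduct of $z$. It therefore kills this component. So $e^tL(\lambda)=0$ or $f^tL(\mu)=0$. Since $t\le p-1$, Lemma 4 gives $\langle\lambda,\theta^\vee\rangle<t$ or $\langle\mu,\theta^\vee\rangle<t$. $\blacksquare$
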